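\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\car}{{\cal R}}
\newcommand{\ct}{{\cal T}}
\newcommand{\cv}{{\cal V}}
\newcommand{\hc}{{\rm H.c.}}
\newcommand{\re}{{\rm Re}\,}

\begin{document}

\thispagestyle{empty}
\noindent Claude. Autonomous unpublished manuscript
\vskip1.5cm
\begin{center}
{\large\bf NON-MINIMAL $F(\car)$ SUPERGRAVITY\\[.1in]
AS A SOURCE OF INFLATION AND QUINTESSENCE}
\end{center}
\vskip.5cm
\begin{center}{\Large\bf Abstract}\end{center}

The $F(\car)$ supergravity of Gates and Ketov is equivalent to Einstein
supergravity with one chiral superfield, but its no-scale K\"ahler potential
forbids stable slow-roll inflation and de Sitter minima. We show that it is
the $n=-1/3$ member of a family of pure higher-derivative supergravities,
labelled by the parameter $n$ of the non-minimal off-shell formulation. We
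prove in superspace that every member is equivalent to Einstein supergravity
with one chiral superfield, and give the dual theory in closed form. De Sitter
minima exist for some $F$ if and only if $(n-1)^2>2$. At $n=-1$ a quadratic $F$
gives a ghost-free theory with a complete field space, a non-negative
potential and stable plateau inflation, without matter or a stabilizer field.
At the same $n$, any analytic inflaton or quintessence potential on a finite
field range is obtained exactly from a suitable $F$.

\newpage

\section{Introduction}

The Universe went through accelerated expansion at early times, and it is
accelerating again today. A scalar field with a flat potential can describe
either epoch, but such a description leaves the origin of the field open. In
the Starobinsky model \cite{star} the scalar is part of gravity itself. It is
natural to ask for the same economy in supergravity.

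Gates and Ketov \cite{gk} proposed a chiral action given by a holomorphic
function $F$ of the scalar curvature superfield $\car$ of old-minimal
supergravity. Following Cecotti \cite{cec}, they showed it to be equivalent to
standard supergravity with one chiral superfield, which they proposed as both
inflaton and quintessence. Later work found that the theory does not support
Starobinsky inflation \cite{eno,fkv,kt,fkp}. The obstruction is its K\"ahler
potential $K=-3\ln(T+\bar T)$, which does not depend on $F$. For this $K$ the
potential has a tachyonic direction, with $m^2\lesssim-2H^2$, wherever it is
positive and flat \cite{covi}. The successful higher-curvature supergravities
therefore carry more degrees of freedom: two chiral multiplets with some means
of stabilizing the second \cite{cec,kl,amn}, or a massive vector multiplet
\cite{newmin}.

In this Letter we keep the form of the action and its spectrum, and change the
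auxiliary fields. Off-shell $N=1$ supergravity has a family of non-minimal
formulations, labelled by a real number $n$ \cite{nonmin,ggrs}. They agree with
the old-minimal one for the Einstein action, but not for higher-derivative
actions. We construct $F(\car)$ supergravity for all $n\neq0$, extend the
equivalence of ref.~\cite{gk} to the whole family, and find where in the family
the obstruction disappears. All statements are classical, and we set
$M_{\rm Pl}=1$.

\section{Basic facts of non-minimal superfield supergravity}

We work in conformal superspace \cite{conf}. A primary scalar superfield has
type $(w,\tilde w)$ if its Weyl weight is $w+\tilde w$ and its chiral weight is
$w-\tilde w$, normalized so that chiral superfields have $\tilde w=0$. The
spinor derivatives $\bar\nabla_{\dot\alpha}$ anticommute, and
$P=-\frac14\bar\nabla^2$ maps a primary of type $(w,1)$ to a chiral primary of
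type $(w+2,0)$. The invariant actions are the full superspace integral $[U]_D$,
with $U$ of type $(1,1)$, and the chiral integral $[\Psi]_F$, with $\Psi$ chiral
of type $(3,0)$. They are related by $[U]_D=[PU]_F$.

Standard supergravity with a chiral superfield $\zeta$ has the action
\be\label{std}
S=\left[-3X\bar Xe^{-G(\zeta,\bar\zeta)/3}\right]_D+\left([X^3]_F+\hc\right),
\ee
where $X$ is a chiral compensator of type $(1,0)$, and $G$ is the K\"ahler
potential plus the logarithm of the squared modulus of the superpotential. In
the Einstein frame its bosonic Lagrangian is \cite{crem}
\be\label{crem}
{\cal L}=\tfrac12R-G_{\zeta\bar\zeta}\,\partial_\mu\zeta\partial^\mu\bar\zeta-V~,
\qquad V=e^G\left(\frac{|G_\zeta|^2}{G_{\zeta\bar\zeta}}-3\right).
\ee

Non-minimal supergravity uses instead a complex linear compensator $\Sigma$ of
type $(s,1)$ \cite{nonmin,ggrs,fgkv},
\be\label{lin}
P\Sigma=0~,\qquad s=\frac{1-3n}{1+3n}~,\qquad n\neq0,-\tfrac13~.
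\ee
Since $s\neq\pm1$, we can trade $\Sigma$ for a superfield $Y$ of type $(1,0)$,
\be
\Sigma=Y^s\bar Y~.
\ee
Branches of fractional powers are fixed locally. The superfield $Y$ is not
chiral. In the gauge $Y=1$, the spinor $\bar\nabla_{\dot\alpha}\ln Y$ becomes
the spinor torsion of the non-minimal geometry. The Einstein supergravity action
is $n^{-1}[Y\bar Y]_D$.

We need a chiral curvature. The Leibniz rule and eq.~(\ref{lin}) give, for any
number $j$,
\be
P(\Sigma Y^j)=jY^j\left[P(\Sigma\ln Y)-\tfrac j4\,\Sigma\,(\bar\nabla\ln Y)^2\right].
\ee
Define
\be\label{rdef}
b=\frac{3\,\bar Y(\bar\nabla\ln Y)^2}{2(1+3n)Y^2}~,\qquad
\car=-\frac{6\,P(\Sigma\ln Y)}{(1+3n)Y^{s+2}}-(s+2)\,b~.
\ee
Here $b^2=0$, because $\bar\nabla_{\dot\alpha}\ln Y$ has only two anticommuting
components. Taking $j=k-s-2$, we obtain the basic identity
\be\label{key}
P(Y^{k-2}\bar Y)=c_k\,Y^k(\car+kb)~,\qquad c_k=\frac{3(1+n)-(1+3n)k}{6}~.
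\ee
Thus $Y^k(\car+kb)$ is a chiral primary of type $(k,0)$ whenever $c_k\neq0$,
and by continuity for all $k$. In particular, $\car$ is chiral of type $(0,0)$.
Its leading component is the complex scalar auxiliary field, and its $\theta^2$
component contains the Ricci scalar. Equation (\ref{key}) also holds in
old-minimal supergravity, with $n=-1/3$, chiral $Y$, $b=0$ and
$\car=3Y^{-2}P\bar Y$.

\section{Proposal}

We consider the action
\be\label{act}
S_F=\frac1n\left[Y\bar Y\,\frac{F(\car)}{\car}\right]_D+\hc
\ee
with a holomorphic function $F$. It depends only on the $20+20$ fields of the
non-minimal supergravity multiplet. It is regular at $\car=0$ if $F(0)=0$, and
it is the Einstein action if $F=\car/2$. At $n=-1/3$ it equals
$-[Y^3F(\car)]_F+\hc$, which is the action of ref.~\cite{gk} up to the
normalizations of $F$ and $\car$.

Assume $F''\neq0$ and introduce the Legendre transform of $F$,
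\be\label{leg}
T=F'(\car)~,\qquad W(T)=T\car-F(\car)~,\qquad W'(T)=\car~.
\ee
We also use the abbreviations
\be\label{delta}
t=T+\bar T~,\qquad \Delta=3|W|^2-(1-3n)\,t\,\re(W\bar W')-n\,t^2|W'|^2~.
\ee
Our main result is the following.

\medskip
{\it Let $n\neq0,-1/3$. Near any configuration with $t>0$ and
$W,W',\Delta\neq0$, the action (\ref{act}) is classically equivalent, including
its fermionic terms, to the standard action (\ref{std}) with one chiral
superfield $\zeta$. The function $G(\zeta,\bar\zeta)$ is given parametrically by}
\be\label{main1}
G=-3\ln(T+\bar T)+\ln|W(T)|^2~,
\ee
\be\label{main2}
\zeta=(T+\bar T)\,W^{-\gamma}-\frac{2}{1+3n}\int^T W^{-\gamma}\,dT~,\qquad
\gamma=\frac{2n}{1+3n}~.
\ee
{\it The theory is ghost-free exactly where $\Delta>0$.}
\medskip

Equation (\ref{main1}) is the same as in the old-minimal theory. The difference
is that $T$ is no longer a holomorphic coordinate on the field space. The
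K\"ahler metric therefore depends on $F$. We prove the result in Sects.~4--6.

\section{Superfield Legendre transform}

Where $\car\neq0$, put
\be
C=Y\left(1+\frac b\car\right).
\ee
Since $b^2=0$, we have $C^k\car=Y^k(\car+kb)$ for all $k$. The case $k=1$ shows
that $C$ is a chiral primary of type $(1,0)$, that is, a composite chiral
compensator. Since $c_3=-n$, eq.~(\ref{key}) gives $P(Y\bar Y)=-nC^3\car$, and
\be\label{chiral}
S_F=-[C^3F(\car)]_F+\hc
\ee
We can now apply the Legendre transform of ref.~\cite{gk}. The action
\be
S_1=\left[C^3\big(W(\ct)-\ct\car\big)\right]_F+\hc~,
\ee
with an independent chiral superfield $\ct$, returns eq.~(\ref{chiral}) when
$\ct$ is eliminated by its algebraic equation $W'(\ct)=\car$.

Next we replace $\ct$ by the chiral superfield $X=C\,W(\ct)^{1/3}$. This is
invertible because $W,W'\neq0$. Its inverse is $\ct=\tau(X/C)$, where
$W(\tau(z))=z^3$. Then
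\be
S_1=\left[X^3-C^3\car\,\tau(X/C)\right]_F+\hc
\ee
To remove the composite fields, let $h(z)$ be a local solution of
\be\label{ode}
\tfrac16(1+3n)\,z\,h'(z)-n\,h(z)=\tau(z)~.
\ee
We claim that
\be\label{ident}
P\left(Y\bar Y\,h(X/Y)\right)=C^3\car\,\tau(X/C)~.
\ee
For $h=z^j$ the left side is $X^jP(Y^{1-j}\bar Y)=c_{3-j}X^jC^{3-j}\car$, and
$c_{3-j}=\frac16(1+3n)j-n$, so the claim holds. For general $h$, with $\tau$
defined by eq.~(\ref{ode}), both sides are linear in the values of $h,h',h''$
at $z=X/Y$ and involve no other derivatives. This follows from the Leibniz rule
on the left and from $b^2=0$ on the right. Any such three values are matched by
a combination of powers, which proves eq.~(\ref{ident}). Hence
\be\label{s1}
S_1=-\left[Y\bar Y\,h(X/Y)\right]_D+[X^3]_F+\hc
\ee

\section{Duality transform in superspace}

The action (\ref{s1}) contains no derivatives of $Y$, so the usual duality
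between complex linear and chiral compensators \cite{ggrs,fgkv} applies. We
leave $Y$ unconstrained and impose eq.~(\ref{lin}) with a chiral Lagrange
multiplier $\Phi$ of type $(\ell,0)$, where $\ell=1-s=3\gamma$:
\be\label{s2}
S_2=-\left[Y\bar Y(\Omega+\bar\Omega)\right]_D+\left([X^3]_F+\hc\right),\qquad
\Omega=h(X/Y)+\Phi\,Y^{-\ell}~.
\ee
Varying $\Phi$ gives back $S_1$. We vary $Y$ instead. Write $z=X/Y$ and
$T=\tau(z)$. This $T$ differs from $\ct$ by a multiple of $b$, so it agrees
with eq.~(\ref{leg}) in the bosonic sector. Equation (\ref{ode}) reads
$zh'-\ell h=\ell T/n$, and the equation of motion of $Y$ is
\be
\Omega+\bar\Omega=zh'+\ell\,\Phi Y^{-\ell}=\frac{\ell}{n}\,T+\ell\,\Omega~.
\ee
We add its complex conjugate and use $2/\ell-1=1/(3n)$. The result is
\be\label{sol}
\Omega+\bar\Omega=3t~,\qquad \Omega=\frac{3t}{\ell}-\frac Tn~.
\ee
The $D$-term integrand in eq.~(\ref{s2}) becomes
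\be
-3t\,Y\bar Y=-3X\bar X\,t\,|W(T)|^{-2/3}~,
\ee
which has the form (\ref{std}) with the function (\ref{main1}).

It remains to express $T$ through the chiral superfields. Define
$\zeta=\frac{\ell}{3}\Phi X^{-\ell}$, which is chiral of type $(0,0)$. By
eq.~(\ref{sol}),
\be
\zeta=\frac\ell3\,z^{-\ell}(\Omega-h)
=t\,z^{-\ell}-\frac\ell3\,z^{-\ell}\left(\frac Tn+h\right).
\ee
Equation (\ref{ode}) implies $d\,[z^{-\ell}(T/n+h)]=z^{-\ell}dT/n$. Since
$z^{-\ell}=W^{-\gamma}$, this gives eq.~(\ref{main2}). The constant of
integration in $h$ only shifts $\zeta$. Differentiation yields
\be\label{omega}
d\zeta=-\frac{\omega}{(1+3n)W^{\gamma+1}}~,\qquad
\omega=\left[(1-3n)W+2ntW'\right]dT-(1+3n)W\,d\bar T~,
\ee
and
\be\label{wedge}
\omega\wedge\bar\omega=-4n\Delta\;dT\wedge d\bar T~.
\ee
For $\Delta\neq0$ the map $T\mapsto\zeta$ is therefore locally invertible. The
equation of motion of $Y$ then has a locally unique algebraic solution in terms
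of $X,\Phi$ and their conjugates. Substituting it into $S_2$ completes the
proof of equivalence.

\section{Scalar Lagrangian in components}

The Lagrangian (\ref{crem}) can be found without inverting eq.~(\ref{main2}).
The one-form
\be
\frac{\omega}{2ntW}=\frac{W'}{W}\,dT+\frac{(1-3n)\,dT-(1+3n)\,d\bar T}{2nt}
\ee
is proportional to $d\zeta$, and its sum with its conjugate is $dG$. It
therefore equals $G_\zeta\,d\zeta$. Taking its exterior derivative gives
\be
G_{\zeta\bar\zeta}\,d\zeta\wedge d\bar\zeta=-\frac{dT\wedge d\bar T}{n\,t^2}~.
\ee
Comparison with eq.~(\ref{wedge}) fixes the metric, and also gives
$|G_\zeta|^2/G_{\zeta\bar\zeta}=\Delta/|W|^2$. We arrive at
\be\label{metric}
ds^2\equiv G_{\zeta\bar\zeta}\,|d\zeta|^2=\frac{|\omega|^2}{4n^2t^2\Delta}~,
\ee
\be\label{pot}
V=\frac{\Delta-3|W|^2}{t^3}=-\frac{(1-3n)\,\re(W\bar W')+n\,t\,|W'|^2}{t^2}~.
\ee
The metric is positive exactly where $\Delta>0$, which proves the last claim of
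Sect.~3. In particular, there are no ghosts wherever $V>0$. At $n=-1/3$ these
formulas reduce to $ds^2=3|dT|^2/t^2$ and the known potential of old-minimal
$F(\car)$ supergravity \cite{fkv,fkp}.

The potential can be checked without the duality. Keep only constant scalar
auxiliary fields, $Y=1+\theta^2f_1+\bar\theta^2f_2+\theta^2\bar\theta^2d$. The
constraint (\ref{lin}) gives $f_1=-s\bar f_2$ and $d=-s|f_2|^2$. At
$\bar\theta=0$ we then have $C=1-s\,\theta^2\bar f_2$ and
$\car=\rho\,[1+(1+2s)\theta^2\bar f_2]$, where $\rho=-6f_2/(1+3n)$. The
Lagrangian (\ref{chiral}) becomes
\be
(1-n)|\rho|^2\,\re F'(\rho)-(1-3n)\,\re\big(\bar\rho F(\rho)\big)~.
\ee
By eq.~(\ref{leg}) this is $-t^2V$, and $t^2$ is the factor removed by the Weyl
rescaling to the Einstein frame.

\section{De Sitter vacua}

We now determine which formulations allow a stable positive vacuum energy.

\medskip
{\it If $(n-1)^2\le2$, every stationary point of the potential (\ref{pot}) with
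$V>0$ has a tachyon, whatever $F$ is. If $(n-1)^2>2$, there are quartic
polynomials $F$ with $F(0)=0$ that have a ghost-free de Sitter vacuum with both
scalars massive. The ratio $V/m_{3/2}^2$ in this vacuum can be arbitrarily
small.}
\medskip

Where $V>0$ we have $W'\neq0$, and we can write
\be
V=\frac{|W'|^2\,\eta}{t^2}~,\qquad \eta=-nt-p-\bar p~,\qquad
p=\frac{(1-3n)W}{2W'}~.
\ee
The function $\eta$ is harmonic in $T$, with
$\eta_T=-\frac12(1-n)+pW''/W'$. With $q=p/t$, the condition $V>0$ becomes
\be\label{half}
\re q<-n/2~.
\ee
A stationary point obeys
\be\label{stat}
\frac{W''}{W'}+\frac{\eta_T}{\eta}-\frac2t=0~.
\ee
Multiplying by $p$ and eliminating $W''$, we get
\be
-(n+\bar q)\,\frac{t\,\eta_T}{\eta}=2q-\frac{1-n}{2}~.
\ee
If $q=-n$, this forces $n=-1/3$ and $q=1/3$, in conflict with
eq.~(\ref{half}). So we may divide by $n+\bar q$, and
\be\label{trace}
t^2\,\partial_T\partial_{\bar T}\ln V=2-\left|\frac{t\,\eta_T}{\eta}\right|^2
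=\frac{2}{|q+n|^2}\left[\frac{(1+3n)^2}{8}-\left|q-\frac{1+n}{2}\right|^2\right].
\ee
The signature of the Hessian at a stationary point does not depend on the
coordinates. There is thus a tachyon unless $q$ lies in the closed disc with
centre $(1+n)/2$ and radius $|1+3n|/\sqrt8$. This disc meets the half-plane
(\ref{half}) if and only if $\sqrt2\,(1+2n)<|1+3n|$, which is equivalent to
$(n-1)^2>2$. This proves the first claim.

Conversely, let $(n-1)^2>2$. Then the point $-n/2$ lies inside the disc, while
$-n$ lies outside. Choose a real $q<-n/2$ inside the disc, different from $0$
and $(1-5n)/8$. At $T=1/2$ prescribe
\be
W=\frac{2q}{1-3n}~,\qquad W'=1~,\qquad W''=\frac{8q+5n-1}{2(n+q)}~.
\ee
All three are non-zero, eq.~(\ref{stat}) holds, and $V=-n-2q>0$. The quantity
$\partial_T^2\ln V$ is affine in $W'''$, with the coefficient
$1+p/\eta=-(n+q)/\eta\neq0$. We choose $W'''$ so that it vanishes. By
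eq.~(\ref{trace}) the Hessian of $V$ is then positive definite. These data fix
$F$ and its first three derivatives at $\car=1$, and a quartic polynomial can
match them and vanish at $\car=0$. Finally,
\be
\frac{V}{m_{3/2}^2}=Ve^{-G}=\frac{(1-3n)^2(-n-2q)}{4q^2}
\ee
tends to zero as $q\to-n/2$. This proves the remaining claims.

The excluded interval is $1-\sqrt2\le n\le1+\sqrt2$. It contains the
old-minimal value $n=-1/3$, but not $n=-1$, to which we now turn.

\section{Inflation from the quadratic action}

At $n=-1$ we have $s=-2$ and $c_k=k/3$. Equations (\ref{metric}) and
(\ref{pot}) become
\be\label{nm1}
ds^2=\frac{|dT-\mu\,d\bar T|^2}{t^2(1-|\mu|^2)}~,\qquad \mu=\frac{W}{tW'-2W}~,
\qquad V=\frac{2\,\re[\bar W'(TW'-2W)]}{t^2}~.
\ee
Consider the lowest correction to Einstein supergravity,
\be\label{quad}
F(\car)=\car+\frac{\car^2}{4m}~,\qquad W=m(T-1)^2~,\qquad m>0~.
\ee

Its vacuum lies at $\car=0$, where the variables of Sect.~4 are singular, so we
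dualize it directly. Equation (\ref{key}) with $k=3$ and $k=3/2$ gives
\be
[Y\bar Y\car]_D=[Y^3\car(\car+3b)]_F=4\left[\big(P(Y^{-1/2}\bar Y)\big)^2\right]_F~.
\ee
The action (\ref{act}) is therefore equivalent to
\be
-\left[Y\bar Y\left(1+2\,\Xi\,Y^{-3/2}+\Phi\,Y^{-3}\right)\right]_D+m[\Xi^2]_F+\hc~,
\ee
where $\Xi$ is an auxiliary chiral superfield of type $(3/2,0)$, and $\Phi$
imposes eq.~(\ref{lin}). Put $\Xi Y^{-3/2}=T-1$ and $\Phi Y^{-3}=\beta$. The
equation of motion of $Y$ is $2t-2+\beta+\bar\beta=3(T-1+\beta)$, with the
unique solution $\beta=\bar T+1$. The $D$-term integrand is again
$-3tY\bar Y$. Taking $\Phi^{1/3}$ as the compensator, we obtain standard
supergravity with
\be\label{KZ}
Z=\frac{\Xi}{\Phi^{1/2}}=\frac{T-1}{(\bar T+1)^{1/2}}~,\qquad
K=-3\ln(T+\bar T)+\ln|T+1|^2~,
\ee
and the superpotential $mZ^2$. Its chiral superfield $Z$ obeys
$mZ^2=1/\zeta$. The formulas (\ref{nm1}) extend to $T=1$, and give
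\be\label{vq}
\mu=\frac{T-1}{2(\bar T+1)}~,\qquad
V=M^2\,\frac{|T-1|^2}{(T+\bar T)^2}~,\qquad M^2=8m^2~.
\ee

This dual description is valid on the whole half-plane $\re T>0$. There
$|\mu|<1/2$, so $dZ\propto dT-\mu\,d\bar T$ is non-degenerate. The map
$T\mapsto Z$ is also injective. Indeed, $\sigma=(\bar T+1)^{1/2}$ obeys
$Z\sigma=\bar\sigma^2-2$, with $|\arg\sigma|<\pi/4$ and $|Z|<|\sigma|$. Two
distinct solutions would give $|Z|=|\sigma_1+\sigma_2|>|\sigma_1|$, a
contradiction. Moreover, $ds^2\ge|dT|^2/(3t^2)$, so the metric is positive and
complete. The potential is non-negative, and its only stationary point is the
supersymmetric Minkowski vacuum $T=1$, where both scalars have mass $M$.

The potential (\ref{vq}) is the one that Cecotti's model has when its second
chiral field is set to zero \cite{cec,kl}. In that model the second field is
tachyonic during inflation and has to be stabilized \cite{kl,amn}. Here it is
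absent, and we only need to examine the imaginary part of $T=x+iy$. The metric is
\be\label{xy}
ds^2=\frac{[(x+3)\,dx+y\,dy]^2+[(3x+1)\,dy-3y\,dx]^2}
{4x^2\,[(3x+1)(x+3)+3y^2]}~.
\ee
The line $y=0$ is the fixed set of the symmetry $y\to-y$, so it is a geodesic
and a consistent truncation. Let $\phi$ be the canonical field along it. On
such a trajectory the transverse perturbation decouples at linear order from
the adiabatic one, and its mass is \cite{ent}
\be\label{ms}
m_s^2=m_\perp^2+\tfrac12\kappa\,\dot\phi^2~,\qquad
m_\perp^2=\frac{V_{yy}-\Gamma^x_{yy}V_x}{2g_{yy}}~,
\ee
where $g_{yy}$, $\Gamma^x_{yy}$ and the Gaussian curvature $\kappa$ refer to
$ds^2$. On $y=0$, eqs.~(\ref{vq}) and (\ref{xy}) give
\be
V_x=\frac{M^2(x-1)}{2x^3}~,\qquad V_{yy}=\frac{M^2}{2x^2}~,\qquad
\Gamma^x_{yy}=\frac{x^3-3x^2+15x+3}{x(x+3)^3}~,
\ee
and
\begin{align}
m_\perp^2&=\frac{M^2}{3}\left[1+\frac{5x^4+60x^3+18x^2+36x+9}{x^2(x+3)^2(3x+1)}\right],\\
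\kappa&=-\frac32+\frac{3(x-1)^2(x^3+97x^2+27x+3)}{2(x+3)^3(3x+1)^2}~.
\end{align}
Thus $m_\perp^2>M^2/3$ and $\kappa\ge-3/2$ for all $x>0$. A solution that rolls
slowly down from large $x$ has energy density $3H^2$ below the plateau value
$M^2/4$. With $\epsilon=\dot\phi^2/(2H^2)$, we conclude that
\be
m_s^2>\left(4-\tfrac32\epsilon\right)H^2>\tfrac52H^2
\ee
throughout inflation, $\epsilon<1$. The transverse mode is heavy, and the model
reduces to single-field inflation.

Along the trajectory,
\be
V=\frac{M^2}{4}\left(1-\frac1x\right)^2,\qquad
\left(\frac{d\phi}{dx}\right)^2=\frac{x+3}{2x^2(3x+1)}~,\qquad
\epsilon_V=\frac{4(3x+1)}{(x-1)^2(x+3)}~.
\ee
Inflation ends near $x=3.7$, where $\epsilon_V=1$. At large $x$ we have
$x\propto e^{\sqrt6\phi}$, and the number of remaining e-folds is
$N_e\simeq x/12$. To leading order in $1/N_e$, the slow-roll formulas give
\be\label{pred}
n_s=1-\frac{2}{N_e}~,\qquad r=\frac{4}{3N_e^2}~,\qquad
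A_s=\frac{M^2N_e^2}{8\pi^2}~.
\ee
For $N_e=55$ this means $n_s\approx0.964$ and $r\approx4\times10^{-4}$, in
agreement with the Planck data \cite{planck}. The observed amplitude fixes the
only parameter, $M\approx7\times10^{-6}$.

\section{Reconstruction of the scalar potential}

Other functions $F$ give other potentials, with no restriction on their shape.

\medskip
{\it Let $n=-1$, and let $\cv(\phi)$ be real-analytic on a compact interval.
For every sufficiently small $\delta>0$ there is a ghost-free $F(\car)$
supergravity with a consistent truncation to one canonical scalar $\phi$ whose
potential on that interval is exactly $\cv$. The transverse mass is}
\be\label{rec}
m_s^2=\tfrac43\cv-\tfrac19\cv''-\tfrac23\dot\phi^2+O(\delta^2)~,
\ee
{\it uniformly on the interval for bounded $\dot\phi$.}
\medskip

We take $W=\delta^{-1}T^2\,[1+\delta^2v(T)]$, with $v$ real on the real axis,
and write $D=T\,d/dT$. Equation (\ref{nm1}) gives
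\be\label{muv}
\mu=\frac{T(1+\delta^2v)}{2\bar T(1+\delta^2v)+\delta^2t\,Dv}~,\qquad
V=\frac{4|T|^2}{t^2}\,\re\!\left[T\,Dv\;
\overline{\left(1+\delta^2v+\tfrac12\delta^2Dv\right)}\,\right].
\ee
Both the metric and the potential are regular at $\delta=0$. The real axis is
again a geodesic and a consistent truncation. On it, with $T=e^\lambda$, we
require
\be\label{sys}
e^\lambda v_\lambda\left(1+\delta^2v+\tfrac12\delta^2v_\lambda\right)=\cv(\phi)~,
\qquad
\phi_\lambda^2=\frac{1+\delta^2v+2\delta^2v_\lambda}
{2\,(3+3\delta^2v+2\delta^2v_\lambda)}~.
\ee
The second equation says that $\phi$ is canonical. At $\delta=0$ a solution is
$\phi=\lambda/\sqrt6$ and $v_\lambda=e^{-\lambda}\cv(\lambda/\sqrt6)$, and it is
holomorphic on a complex neighbourhood of the relevant $\lambda$ interval. Near
this solution we can solve eqs.~(\ref{sys}) for $v_\lambda$ and $\phi_\lambda$.
The result is a holomorphic system of ordinary differential equations that
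depends holomorphically on $\delta^2$. For small $\delta$ it has a solution with
the same real initial data on a slightly smaller neighbourhood, and this
solution and its derivatives change by $O(\delta^2)$. Since
$W''=2/\delta+O(\delta)>0$ on the real segment, the inverse Legendre transform
defines a holomorphic $F$ near the corresponding segment of $\car$. There
$W,W'\neq0$ and $|\mu|=\frac12+O(\delta^2)$, so the result of Sect.~3 applies
and there are no ghosts.

At $\delta=0$, in the coordinates $T=e^{\sqrt6\phi+i\vartheta}$,
eq.~(\ref{muv}) gives
\be
ds^2=\frac{\frac12\,d\phi^2+\frac34\,d\vartheta^2}{\cos^2\vartheta}~,\qquad
V=\frac{\re\cv(\phi+i\vartheta/\sqrt6)}{\cos^2\vartheta}~.
\ee
Hence $\kappa=-4/3$, and at $\vartheta=0$ we have
$m_\perp^2=\frac23V_{\vartheta\vartheta}=\frac43\cv-\frac19\cv''$. Equation
(\ref{rec}) now follows from eq.~(\ref{ms}).

The gravitino mass is $m_{3/2}^2\simeq e^{\sqrt6\phi}/(8\delta^2)$, so small
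$\delta$ means that $\cv/m_{3/2}^2$ is small. With the Friedmann equation,
eq.~(\ref{rec}) becomes
\be
m_s^2=\left(4-\tfrac83\epsilon\right)H^2-\tfrac19\cv''+O(\delta^2)~.
\ee
For small enough $\delta$ it is positive in any finite epoch with $\epsilon<1$
and $\cv''<12H^2$, and it is close to $4H^2$ in slow roll. This covers
inflation with a tilt different from eq.~(\ref{pred}), and slowly rolling
quintessence. It also covers a potential with one flat region for each epoch,
as in quintessential inflation \cite{pv}, which then comes from a single
function $F$.

\section{Discussion}

The idea of a chiral $F(\car)$ action and its superfield Legendre transform are
due to refs.~\cite{cec,gk}. The exchange of a complex linear compensator for a
chiral one is standard \cite{ggrs,fgkv}. To our knowledge, the action
(\ref{act}) for $n\neq-1/3$, its dual (\ref{main1})--(\ref{main2}) and their
consequences are new. The old-minimal no-go result \cite{covi} is the case
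$n=-1/3$ of eq.~(\ref{trace}), which shows that it persists on an interval of
formulations and fails outside that interval.

The closest earlier study of higher-curvature non-minimal supergravity is that
of Farakos, Kehagias and Koutrolikos \cite{fkk}. They supersymmetrized $R+R^2$
gravity at the linearized level and found two chiral and two vector multiplets,
one of the latter being a ghost. The action (\ref{act}) is a different one, and
it is not a supersymmetrization of $R+R^2$ gravity. It adds only $2+2$ on-shell
degrees of freedom to the graviton multiplet. That is half the number in the
old-minimal and new-minimal $R+R^2$ theories \cite{cec,newmin}, and the
equivalence holds for the full non-linear action.

Inflation with one chiral matter superfield is well known when the K\"ahler
potential and superpotential may be chosen freely \cite{gl,single}, and nearly
arbitrary potentials have been obtained in that way \cite{ktgen}. In our case
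both functions follow from a purely gravitational action. The values of $n_s$
and $r$ in eq.~(\ref{pred}) coincide with those of the Goncharov--Linde model
\cite{gl}, an $\alpha$-attractor \cite{klr} with $\alpha=1/9$. The tensor ratio
is nine times smaller than in the Starobinsky model, which distinguishes the
two in principle. The value $n=-1$ is also known to be special among the
non-minimal formulations in anti-de Sitter superspace \cite{bk}.

Several questions remain open. For a general $F$ the equivalence is local in
field space; we have established it globally for the action (\ref{quad}). That
model restores supersymmetry after inflation, so supersymmetry breaking and
reheating need a further sector. The models of Sect.~9 reproduce a given
potential without explaining the smallness of the dark energy, and their
gravitino mass varies exponentially with $\phi$. Equation (\ref{rec}) is
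negative when the kinetic energy dominates, so a period of kination between the
two accelerating epochs needs a separate analysis. Finally, we have not derived
$F$ or $n$ from string theory. Our results show that such a derivation would
have to determine both, since the same $F$ gives different physics for
different $n$.

\begin{thebibliography}{99}

\bibitem{star} A.~A.~Starobinsky, Phys. Lett. B91 (1980) 99.

\bibitem{gk} S.~J.~Gates, Jr. and S.~V.~Ketov, Phys. Lett. B674 (2009) 59,
arXiv:0901.2467.

\bibitem{cec} S.~Cecotti, Phys. Lett. B190 (1987) 86.

\bibitem{eno} J.~Ellis, D.~V.~Nanopoulos and K.~A.~Olive, arXiv:1307.3537.

\bibitem{fkv} S.~Ferrara, R.~Kallosh and A.~Van Proeyen, arXiv:1309.4052.

\bibitem{kt} S.~V.~Ketov and T.~Terada, JHEP 12 (2013) 040, arXiv:1309.7494.

\bibitem{fkp} S.~Ferrara, A.~Kehagias and M.~Porrati, arXiv:1310.0399.

\bibitem{covi} M.~G\'omez-Reino and C.~A.~Scrucca, hep-th/0602246;
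L.~Covi, M.~G\'omez-Reino, C.~Gross, J.~Louis, G.~A.~Palma and C.~A.~Scrucca,
arXiv:0804.1073 and arXiv:0805.3290.

\bibitem{kl} R.~Kallosh and A.~Linde, JCAP 06 (2013) 028, arXiv:1306.3214.

\bibitem{amn} I.~Antoniadis, C.~Markou and D.~V.~Nanopoulos, arXiv:2605.05295.

\bibitem{newmin} S.~Cecotti, S.~Ferrara, M.~Porrati and S.~Sabharwal, Nucl.
Phys. B306 (1988) 160; F.~Farakos, A.~Kehagias and A.~Riotto, arXiv:1307.1137;
S.~Ferrara, R.~Kallosh, A.~Linde and M.~Porrati, arXiv:1307.7696.

\bibitem{nonmin} P.~Breitenlohner, Phys. Lett. B67 (1977) 49;
W.~Siegel and S.~J.~Gates, Jr., Nucl. Phys. B147 (1979) 77.

\bibitem{ggrs} S.~J.~Gates, Jr., M.~T.~Grisaru, M.~Ro\v{c}ek and W.~Siegel,
{\it Superspace}, Benjamin/Cummings, 1983, hep-th/0108200.

\bibitem{conf} D.~Butter, Annals Phys. 325 (2010) 1026, arXiv:0906.4399;
T.~Kugo and S.~Uehara, Prog. Theor. Phys. 73 (1985) 235.

\bibitem{crem} E.~Cremmer, B.~Julia, J.~Scherk, S.~Ferrara, L.~Girardello and
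P.~van Nieuwenhuizen, Nucl. Phys. B147 (1979) 105.

\bibitem{fgkv} S.~Ferrara, L.~Girardello, T.~Kugo and A.~Van Proeyen, Nucl.
Phys. B223 (1983) 191.

\bibitem{ent} M.~Sasaki and E.~D.~Stewart, astro-ph/9507001;
S.~Renaux-Petel and K.~Turzy\'nski, arXiv:1510.01281.

\bibitem{planck} Planck Collaboration, arXiv:1807.06211.

\bibitem{pv} P.~J.~E.~Peebles and A.~Vilenkin, astro-ph/9810509.

\bibitem{fkk} F.~Farakos, A.~Kehagias and K.~Koutrolikos, arXiv:1501.07562.

\bibitem{gl} A.~S.~Goncharov and A.~D.~Linde, Phys. Lett. B139 (1984) 27;
A.~Linde, arXiv:1412.7111.

\bibitem{single} S.~V.~Ketov and T.~Terada, arXiv:1406.0252;
D.~Roest and M.~Scalisi, arXiv:1503.07909; A.~Linde, arXiv:1504.00663.

\bibitem{ktgen} S.~V.~Ketov and T.~Terada, arXiv:1408.6524.

\bibitem{klr} R.~Kallosh, A.~Linde and D.~Roest, JHEP 11 (2013) 198,
arXiv:1311.0472.

\bibitem{bk} D.~Butter and S.~M.~Kuzenko, arXiv:1104.2153.

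\end{thebibliography}

\end{document}
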